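\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}

\title{How flat can an integer polynomial be at $1$?}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $m(n,H)$ be the largest multiplicity of $1$ as a zero of a non-zero
polynomial of degree at most $n$ whose coefficients are integers of absolute
value at most $H$. The pigeonhole lower bound and the analytic upper bound on
$m(n,H)$, which go back to Bloch and P\'olya and to Schur, differ by the square
root of a logarithm. We show that neither has the right order of magnitude in
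general. The lower bound is improved whenever $H=2^{o(n)}$; in particular,
$m(n,1)=\Omega\big(\sqrt{n\log\log n/\log n}\,\big)$. For fixed $\varepsilon>0$
and $n^{\varepsilon}\le H\le 2^n$, we determine $m(n,H)$ within a factor of
$O(\sqrt{\log\log n}\,)$ and identify the correct power of the logarithm.
\end{abstract}

\section{Introduction}
\label{sec:intro}

A pigeonhole argument going back to Bloch and P\'olya~\cite{BP} gives a non-zero
polynomial of degree at most $n$, with coefficients in $\{-1,0,1\}$, that
vanishes at $1$ to order $\Omega(\sqrt{n/\log n}\,)$. Equivalently, two distinct
subsets of $\{0,\dots,n\}$ can share this many initial power sums. An inequality
of Schur~\cite{Schur} shows that the order of vanishing is always
$O(\sqrt{n\log n}\,)$, and Borwein, Erd\'elyi and K\'os~\cite{BEK} reduced this
to $O(\sqrt n\,)$.

The same question can be asked for any bound on the coefficients. The
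\emph{height} $H(P)$ of a polynomial $P$ is the largest absolute value of a
coefficient, and its \emph{norm} is $\|P\|:=\max_{|z|=1}|P(z)|$. If
$\deg P\le n$, then $H(P)\le\|P\|\le(n+1)H(P)$. For integers $n\ge1$ and
$1\le H\le 2^n$, let $m(n,H)$ be the largest $m$ such that $(x-1)^m$ divides a
non-zero $P\in\Z[x]$ with $\deg P\le n$ and $H(P)\le H$. Put
\[
  h:=\log(2H)\qquad\text{and}\qquad t:=\log(40n/h).
\]
The known estimates are
\begin{equation}
  \label{eq:known}
  m(n,H)=\Omega\big(\sqrt{nh/t}\,\big)\qquad\text{and}\qquad
  m(n,H)=O\big(\sqrt{nh}\,\big).
\end{equation}
The first comes from Siegel's lemma, see Bombieri and Vaaler~\cite{BV87} and also
Amoroso~\cite{Amoroso}. The second is from~\cite{BEK}; see~\cite{AGGK} for a
recent application. To the best of our knowledge, neither order of magnitude has
been improved. The case $H=1$ was studied computationally by Borwein and
Mossinghoff~\cite{BM} and is posed, with the bounds~\eqref{eq:known}, by
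Erd\'elyi~\cite[Problem~5.1]{Erdelyi}.

We improve both bounds by proving the following.

\begin{theorem}
  \label{thm:main}
  Let $n\ge m\ge1$ be integers and let $\ell:=\log(20n/m)$.

  (a) There is a non-zero $P\in\Z[x]$ of degree at most $n$ that is divisible by
  $(x-1)^m$ and satisfies
  \[
    \log H(P)=O\left(\frac{m^2}{n}\cdot\frac{\ell}{\log\ell}\right).
  \]

  (b) Every non-zero $P\in\Z[x]$ of degree at most $n$ that is divisible by
  $(x-1)^m$ satisfies
  \[
    \log\|P\|=\Omega\left(\frac{m^2}{n}\cdot\frac{\ell}{(\log\ell)^2}\right).
  \]
\end{theorem}

For comparison, the classical arguments give $O(m^2\ell/n)$ in (a) and
$\Omega(m^2/n)$ in (b). In terms of multiplicities, the theorem reads as follows.

\begin{corollary}
  \label{cor:mult}
  Let $1\le H\le2^n$, and let $h$ and $t$ be as above.

  (a) We have $m(n,H)=\Omega\big(\sqrt{nh/t}\cdot\sqrt{\log t}\,\big)$. In
  particular, for $n\ge3$,
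  \[
    m(n,1)=\Omega\left(\sqrt{\frac{n\log\log n}{\log n}}\,\right).
  \]

  (b) If $H\ge n^{\varepsilon}$ for a fixed $\varepsilon>0$, then
  $m(n,H)=O_\varepsilon\big(\sqrt{nh/t}\cdot\log t\big)$.
\end{corollary}

Thus the pigeonhole bound is off by an unbounded factor whenever $H=2^{o(n)}$.
If also $H\ge n^\varepsilon$, then
\[
  m(n,H)=\sqrt{nh}\cdot t^{-1/2+o(1)},
\]
which settles the power of the logarithm. We do not obtain the exact order of
magnitude: a factor of $\sqrt{\log t}$ remains in this range, and for bounded $H$
we improve only the lower bound.

Our upper bound on multiplicities also applies to subgraph statistics. Write
$N(F,G)$ for the number of induced copies of a graph $F$ in a graph $G$.
Groenland, Johnston, Scott and Tan~\cite{GJST} proved that the numbers $N(F,G)$
with $v(F)=k$ determine the degree sequence of an $n$-vertex graph $G$ when
$\sqrt{2n\log(2n)}\le k\le n$. Smaller subgraphs are enough.

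\begin{theorem}
  \label{thm:deck}
  There is a constant $C$ such that, if $n$ is large and
  $C\sqrt n\,\log\log n\le k\le n$, then the degree sequence of an $n$-vertex
  graph $G$ is determined by the numbers $N(F,G)$ with $v(F)=k$.
\end{theorem}

The plan of our proof resembles that of Naves, Pikhurko and Scott~\cite{NPS}, who
studied how closely the $k$-vertex subgraph counts of a graph can match their
expected values in a random graph. In their problem, exact identities turn the
prescribed counts into conditions on certain other statistics. These hidden
conditions, together with integrality, give their lower bound. Their construction
adjusts the relevant statistics deliberately and leaves all others to chance. For
a polynomial $\sum_jc_jx^j$ we prescribe the moments $\sum_jc_jj^k$, and the
hidden statistics are the twisted moments $\sum_jc_jj^k\zeta^j$, where $\zeta$ is
a root of unity. For (b) we show that many of them must vanish. For (a) we require
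many of them to vanish and leave the rest to Siegel's lemma, whose bound becomes
better when these equations are added. The tools needed to carry out this plan
differ from those of~\cite{NPS}.

It is well known that a zero of high order at $1$ forces zeros at other roots of
unity, and Siegel's lemma has been applied before with prescribed cyclotomic
factors; see \cite{BV87,Amoroso,Boyd,BM}. The new step is to treat the roots of
unity of all orders up to $L$ together. Both halves of Theorem~\ref{thm:main} then
reduce to estimating one effective conductance in a weighted divisibility graph
on $\{1,\dots,L\}$, and this conductance has order $\log L/\log\log L$. Random
walks on the divisibility graph with similar weights appear in recent work on
primitive sets~\cite{Primitive}.

Section~\ref{sec:lower} contains the proof of Theorem~\ref{thm:main}(b) and
Section~\ref{sec:upper} that of Theorem~\ref{thm:main}(a). In
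Section~\ref{sec:other} we deduce Corollary~\ref{cor:mult} and
Theorem~\ref{thm:deck}, and extend the lower bound to zeros other than~$1$. We
close with some open questions. Logarithms are natural, implied constants are
absolute unless indicated, $p$ always denotes a prime, and $[L]:=\{1,\dots,L\}$.
Expressions such as $a\log(b/a)$ are read as $0$ when $a=0$. We write $\varphi$ and
$\Lambda$ for the functions of Euler and von Mangoldt, and freely use the following
standard estimates for $x\ge2$ (see \cite[Chapter~2]{MV}):
\begin{gather*}
  \sum_{d\le x}\Lambda(d)=\Theta(x),\qquad
  \sum_{p\le x}\frac{\log p}{p}=O(\log x),\qquad
  \sum_{p\le x}\frac1p=\log\log x+O(1),\\
  \prod_{p\le x}\Big(1-\frac1p\Big)^{-1}=\Theta(\log x),\qquad
  \sum_{q\le x}\frac{\varphi(q)}{q^2}=\Theta(\log x).
\end{gather*}

\section{Lower bound for the norm}
\label{sec:lower}

Here we prove Theorem~\ref{thm:main}(b). For positive integers $q$ and $r$, let
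\[
  \rho(q,r):=\sum_{\zeta,\zeta'}\log|\zeta-\zeta'|,
\]
where the sum is over ordered pairs of distinct roots of unity such that $\zeta$
has order $q$ and $\zeta'$ has order $r$. Thus $\rho(q,r)=\rho(r,q)$. Put
$s(q):=\sum_{p\mid q}\frac{\log p}{p-1}$, so that $0\le s(q)\le\log q$. The
classical formulas for the discriminants~\cite[Proposition~2.7]{Washington} and
resultants~\cite{Apostol} of the cyclotomic polynomials $\Phi_q$ state that
\begin{equation}
  \label{eq:rho}
  \rho(q,q)=\varphi(q)\big(\log q-s(q)\big),\qquad
  \rho(q,qd)=\varphi(q)\Lambda(d)\quad(d\ge2),
\end{equation}
and that $\rho(q,r)=0$ if neither of $q,r$ divides the other. In particular,
$\rho$ is non-negative.

Throughout this section, $P\in\Z[x]$ is a non-zero multiple of $(x-1)^m$ of degree
at most $n$. Let $\eta:=\log\|P\|\ge0$ and let $a_q$ be the multiplicity of
$\Phi_q$ in $P$. Then
\begin{equation}
  \label{eq:degree}
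  a_1\ge m\qquad\text{and}\qquad\sum_q\varphi(q)a_q\le n.
\end{equation}
Our first lemma lets us pass from zeros of one order to zeros of another. It is the
usual norm argument (compare \cite{BV87,BM}), with all cyclotomic factors kept.

\begin{lemma}
  \label{lem:step}
  For every $q\ge1$, we have
  \[
    \sum_{r\ge1}\rho(q,r)\,a_r\le\varphi(q)\Big(\eta+a_q\log\frac{\e n}{a_q}\Big).
  \]
\end{lemma}
\begin{proof}
Write $P=R\prod_r\Phi_r^{a_r}$, where $R\in\Z[x]$ vanishes at no root of unity. Let
$\zeta$ have order $q$ and let $a:=a_q$. Then
\[
  \frac{P^{(a)}(\zeta)}{a!}
  =R(\zeta)\prod_{\zeta'\ne\zeta}(\zeta-\zeta')^{a_{\operatorname{ord}\zeta'}},
\]
where $\zeta'$ ranges over roots of unity. By repeated use of Bernstein's inequality
$\|Q'\|\le\deg Q\cdot\|Q\|$, the left-hand side has absolute value at most
$\e^\eta n^a/a!\le\e^\eta(\e n/a)^a$. Now multiply over all $\zeta$ of order $q$ and
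take logarithms. The lemma follows because $\prod_\zeta R(\zeta)$ is a non-zero
integer.
\end{proof}

Given a positive integer $L$, we put weights on the elements and on the pairs of
$[L]$ by
\[
  \nu(q):=\frac{\varphi(q)}{q^2}\qquad\text{and}\qquad w(q,r):=\frac{\rho(q,r)}{qr}.
\]
For $f:[L]\to\R$, define the \emph{Laplacian} and the \emph{energy} of $f$ by
\[
  \Delta f(q):=\sum_{r\le L}w(q,r)\big(f(r)-f(q)\big),\qquad
  \En(f):=\sum_{q<r\le L}w(q,r)\big(f(q)-f(r)\big)^2.
\]
The following estimate for the row sums of $w$ is used in both halves of the
theorem. It is important that the terms $s(q)$ cancel.

\begin{lemma}
  \label{lem:row}
  For every $q\in[L]$, we have
  \[
    \sum_{r<q}w(q,r)=\nu(q)\big(\log q+s(q)\big)\qquad\text{and}\qquad
    \sum_{r\le L}w(q,r)\ge\nu(q)\big(\log(qL)-1\big).
  \]
\end{lemma}
\begin{proof}
By \eqref{eq:rho},
\[
  \sum_{r<q}w(q,r)=\nu(q)\sum_{d\mid q}\Lambda(d)\,\frac{d\,\varphi(q/d)}{\varphi(q)}.
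\]
Let $p^k$ be the exact power of $p$ in $q$ and let $d=p^j$. The last fraction is $1$
if $1\le j<k$, and is $1+\frac1{p-1}$ if $j=k$. This gives the first claim.

For real $x\ge1$ and $k:=\lfloor x\rfloor$, we have
\[
  \sum_{d\le x}\frac{\Lambda(d)}d\ge\frac1k\sum_{d\le k}\Lambda(d)
  \Big\lfloor\frac kd\Big\rfloor=\frac{\log k!}{k}\ge\log(k+1)-1\ge\log x-1.
\]
Hence the terms with $q<r\le L$ add up to
$\nu(q)\sum_{d\le L/q}\Lambda(d)/d\ge\nu(q)(\log(L/q)-1)$. Adding the terms with
$r<q$ and the term $w(q,q)=\nu(q)(\log q-s(q))$ gives the second claim.
\end{proof}

We normalise the multiplicities by setting $g(q):=qa_q$. (For the products
$\prod_{j<L}(1-x^j)^{L-j}$ considered by Atkinson~\cite{Atkinson}, this function is
nearly constant when $q$ is much smaller than $L$.) The next lemma turns
Lemma~\ref{lem:step} into two bounds on $g$.

\begin{lemma}
  \label{lem:g}
  Let $L\ge16$ and $J:=L\eta+\frac nL\log L$. Then
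  \[
    \sum_{q\le L}\max\{\Delta g(q),0\}=O(J)\qquad\text{and}\qquad
    \sum_{q\le L}\nu(q)g(q)=O(J).
  \]
\end{lemma}
\begin{proof}
Let $q\in[L]$. Divide the inequality of Lemma~\ref{lem:step} by $q$ and drop the
terms with $r>L$. This gives
\[
  \sum_{r\le L}w(q,r)g(r)\le\eta+\nu(q)g(q)\log\frac{\e nq}{g(q)}.
\]
By Lemma~\ref{lem:row}, the left-hand side is at least
$\Delta g(q)+\nu(q)g(q)(\log(qL)-1)$. Since $a\log(b/a)\le b/\e$ for all $a\ge0$ and
$b>0$, we obtain
\[
  \Delta g(q)\le\eta+\nu(q)g(q)\log\frac{\e^2n}{Lg(q)}\le\eta+\nu(q)\,\frac{\e n}{L}.
\]
The right-hand side is non-negative and its sum over $q\in[L]$ is $O(J)$. This proves
the first bound.

For the second bound, we sum the inequality of Lemma~\ref{lem:step} over $q\le2L$. On
the left we keep only the terms in which $r\le L$ and $r$ is a proper divisor of $q$.
By \eqref{eq:rho}, they contribute
\[
  \sum_{r\le L}\varphi(r)a_r\sum_{d\le2L/r}\Lambda(d)
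  =\Omega\Big(L\sum_{r\le L}\nu(r)g(r)\Big).
\]
On the right we use
$a\log(\e n/a)=2a\log L+a\log\frac{\e n}{L^2a}\le2a\log L+n/L^2$. As
$\sum_{q\le2L}\varphi(q)\le4L^2$, it follows from \eqref{eq:degree} that the total is
at most $4L^2\eta+2n\log L+4n=O(LJ)$.
\end{proof}

It remains to show that a function of small energy cannot be much larger at $1$ than
it is on average. For $q\ge2$, let $y(q)$ be the logarithm of the least prime factor
of $q$, and let $y(1):=\log L$. Grouping integers by their least prime factor, we see
that, for $L\ge16$,
\begin{equation}
  \label{eq:y}
  \sum_{q\le L}\frac{y(q)}q
  \le\log L+\sum_{p\le L}\frac{\log p}p\prod_{p\le p'\le L}\Big(1-\frac1{p'}\Big)^{-1}
  =O(\log L\,\log\log L),
\end{equation}
because the product, which is over primes $p'$, is $O(\log L/\log p)$. The proof of
the next lemma is a canonical path argument, as in~\cite{DS}.

\begin{lemma}
  \label{lem:paths}
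  Let $L\ge16$ and $Z:=\sum_{q\le L}\nu(q)$. For $f:[L]\to\R$, let
  $\bar f:=Z^{-1}\sum_{q\le L}\nu(q)f(q)$. Then
  \[
    \big(f(1)-\bar f\,\big)^2=O\left(\frac{\log\log L}{\log L}\,\En(f)\right).
  \]
\end{lemma}
\begin{proof}
For $r\ge2$, let $r^-$ be $r$ divided by its least prime factor. Iterating the map
$r\mapsto r^-$ gives a path from each $q\in[L]$ to $1$. Telescoping along these paths,
we get
\[
  \bar f-f(1)=\sum_{r=2}^L\theta(r)\big(f(r)-f(r^-)\big),
\]
where $\theta(r)$ is the sum of $\nu(q)/Z$ over those $q\in[L]$ whose path contains $r$.

Fix $r\ge2$ and let $p$ be its least prime factor. Every $q$ counted by $\theta(r)$ has
the form $rk$, where no prime factor of $k$ exceeds $p$. Since $\nu(rk)\le\nu(r)/k$ and
$Z=\Theta(\log L)$,
\[
  \theta(r)\le\frac{\nu(r)}Z\prod_{p'\le p}\Big(1-\frac1{p'}\Big)^{-1}
  =O\left(\frac{\nu(r)y(r)}{\log L}\right).
\]
Also, $w(r^-,r)=p\,\varphi(r/p)\,r^{-2}\log p\ge\nu(r)y(r)$. The pairs $\{r^-,r\}$ are
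distinct, so the Cauchy--Schwarz inequality yields
\[
  \big(f(1)-\bar f\,\big)^2\le\En(f)\sum_{r=2}^L\frac{\theta(r)^2}{w(r^-,r)}
  =O\bigg(\frac{\En(f)}{(\log L)^2}\sum_{r=2}^L\nu(r)y(r)\bigg).
\]
As $\nu(r)\le1/r$, we are done by \eqref{eq:y}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
We first show that there is an absolute constant $C_1$ such that, for every integer
$L\ge16$,
\begin{equation}
  \label{eq:key}
  \frac{m\log L}{\log\log L}\le C_1J=C_1\Big(L\eta+\frac nL\log L\Big).
\end{equation}
Let $f:=\min\{g/m,1\}$ on $[L]$. Then $0\le f\le1$ and $f(1)=1$. The map
$z\mapsto\min\{z,1\}$ is non-decreasing and $1$-Lipschitz, so
\begin{align*}
  m\,\En(f)&\le\sum_{q<r\le L}w(q,r)\big(f(q)-f(r)\big)\big(g(q)-g(r)\big)\\
  &=-\sum_{q\le L}f(q)\Delta g(q)=\sum_{q\le L}\big(1-f(q)\big)\Delta g(q)\le O(J).
\end{align*}
Here we used that $\sum_{q\le L}\Delta g(q)=0$, by the symmetry of $w$, and then the
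first bound of Lemma~\ref{lem:g}. If $\bar f\le1/2$, then Lemma~\ref{lem:paths} gives
$\En(f)=\Omega(\log L/\log\log L)$, and \eqref{eq:key} follows. If $\bar f>1/2$, then
the second bound of Lemma~\ref{lem:g} gives $mZ/2\le\sum_{q\le L}\nu(q)g(q)=O(J)$, and
\eqref{eq:key} follows again.

Now take $L:=\lceil K(n/m)\log\ell\rceil$, where $K\ge20$ is a large absolute constant.
Note that $\log\ell>1$. We have $\ell\le\log L\le\log(2K)+2\ell$, and therefore
$\log\log L=O(\log\log K\cdot\log\ell)$. Thus $K$ can be fixed so that
$2C_1\log\log L\le K\log\ell\le Lm/n$. With this choice, the term $C_1\frac nL\log L$
is at most half of the left-hand side of \eqref{eq:key}. We conclude that
\[
  \eta\ge\frac{m\log L}{2C_1L\log\log L}
  =\Omega\left(\frac{m^2}n\cdot\frac{\ell}{(\log\ell)^2}\right).\qedhere
\]
\end{proof}

\section{Upper bound for the height}
\label{sec:upper}

We now prove Theorem~\ref{thm:main}(a), keeping the notation $\rho$, $\nu$, $w$, $\En$
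and $y$. This time we choose the multiplicities $a_q$ ourselves and look for a multiple
of $\prod_q\Phi_q^{a_q}$ of small height. We need Siegel's lemma in the following form.

\begin{theorem}[Bombieri and Vaaler~\cite{BV83}]
  \label{thm:siegel}
  Let $A$ be an integer $D\times N$ matrix of rank $D<N$. Then there is a non-zero
  $v\in\Z^N$ with $Av=0$ and $\max_j|v_j|\le\det(AA^T)^{1/(2(N-D))}$.
\end{theorem}

The determinant that arises in our case is controlled by the energy from
Section~\ref{sec:lower}.

\begin{lemma}
  \label{lem:det}
  Let $a_1,\dots,a_L$ be non-negative integers and let $g(q):=qa_q$. Suppose that the
  degree $D$ of $Q:=\prod_{q\le L}\Phi_q^{a_q}$ satisfies $1\le D\le n$. Then $Q$ has a
  non-zero multiple $P\in\Z[x]$ of degree at most $n$ with
  \[
    2(n+1-D)\log H(P)\le\En(g)+\sum_{q\le L}\nu(q)g(q)^2\log\frac{\e^5n}{Lg(q)}.
  \]
\end{lemma}
\begin{proof}
Let $A$ be the $D\times(n+1)$ matrix, in the monomial bases, of the map that sends a
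polynomial of degree at most $n$ to its remainder modulo $Q$. Since $Q$ is monic, $A$
has integer entries, and its first $D$ columns form the identity matrix. By
Theorem~\ref{thm:siegel}, it suffices to bound $\log\det(AA^T)$ by the right-hand side
above.

For a root of unity $\zeta$ of order $q\le L$, write $a_\zeta:=a_q$. Let $M$ be the
matrix with rows indexed by the pairs $(\zeta,k)$ with $0\le k<a_\zeta$, columns indexed
by $0\le j\le n$, and entries $\binom jk\zeta^{j-k}$. Its row $(\zeta,k)$ computes the
$k$-th Taylor coefficient of a polynomial at $\zeta$. These coefficients do not change
under reduction modulo $Q$. Hence $M=WA$, where $W$ consists of the first $D$ columns of
$M$, and
\begin{equation}
  \label{eq:gram}
  \log\det(AA^T)=\log\det(MM^*)-\log|\det W|^2.
\end{equation}

The squared length of the row $(\zeta,k)$ is at most $(n+1)^{2k+1}/k!^2$. For $a\ge1$,
the inequalities $1/k!\le\e^aa^{-k}$, $a^a\le\e^{a^2}$ and $n+1\le\e n$ give
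\[
  \prod_{k=0}^{a-1}\frac{(n+1)^{2k+1}}{k!^2}
  \le(n+1)^{a^2}\e^{2a^2}a^{-a(a-1)}\le\Big(\frac{\e^4n}a\Big)^{a^2}.
\]
So, by Hadamard's inequality,
\begin{equation}
  \label{eq:hadamard}
  \log\det(MM^*)\le\sum_{q\le L}\varphi(q)a_q^2\log\frac{\e^4n}{a_q}
  =\sum_{q\le L}\nu(q)g(q)^2\log\frac{\e^4nq}{g(q)}.
\end{equation}

On the other hand, $W$ is a confluent Vandermonde matrix. Thus $|\det W|^2$ is the
product of $|\zeta-\zeta'|^{a_\zeta a_{\zeta'}}$ over all ordered pairs of distinct zeros
of $Q$. Using Lemma~\ref{lem:row}, we get
\begin{align*}
  \log|\det W|^2&=\sum_{q,r\le L}w(q,r)g(q)g(r)
  =\sum_{q\le L}g(q)^2\sum_{r\le L}w(q,r)-\En(g)\\
  &\ge\sum_{q\le L}\nu(q)g(q)^2\big(\log(qL)-1\big)-\En(g).
\end{align*}
Substituting this and \eqref{eq:hadamard} into \eqref{eq:gram} finishes the proof.
\end{proof}

The classical choice $Q=(x-1)^m$ corresponds to taking $g/m$ to be the indicator function
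of $\{1\}$, whose energy is about $\log L$. We do better with a logarithmic cut-off, as
in planar potential theory, applied to the variable $y(q)$. By Lemma~\ref{lem:paths}, the
order of the energy below is the least possible among functions with $f(1)=1$ and
$\bar f\le1/2$.

\begin{lemma}
  \label{lem:cutoff}
  Let $L\ge16$ and $u:=\log L$. There is $f:[L]\to[0,1]$ with $f(1)=1$ such that
  \[
    \En(f)=O\Big(\frac u{\log u}\Big)\qquad\text{and}\qquad
    \sum_{q:\,f(q)>0}\nu(q)=O\big(\sqrt u\,\log u\big).
  \]
\end{lemma}
\begin{proof}
Define
\[
  f(q):=\max\Big\{0,\ \frac{2\log y(q)}{\log u}-1\Big\}.
\]
Since $y(q)\le y(1)=u$, we have $0\le f\le1$ and $f(1)=1$. If $f(q)>0$, then
$y(q)>\sqrt u$, so $\nu(q)\le y(q)/(q\sqrt u)$. The second bound now follows from
\eqref{eq:y}.

A pair $q<r$ in $[L]$ has positive weight only if $r=qp^j$ for some prime $p$ and some
$j\ge1$. In this case $w(q,r)\le(\log p)/(qp^j)$ and $y(r)=\min\{y(q),\log p\}$. Hence
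$f(r)=f(q)$ if $\log p>y(q)$, and otherwise
\[
  |f(q)-f(r)|\le\frac2{\log u}\,\log\frac{y(q)}{\log p}.
\]
Summing over $j$, we obtain
\[
  \En(f)\le\frac8{(\log u)^2}\sum_{q\le L}\frac1q
  \sum_{p:\,\log p\le y(q)}\frac{\log p}p\Big(\log\frac{y(q)}{\log p}\Big)^2.
\]
For each $i\ge0$, the primes with $2^{-i-1}y(q)<\log p\le2^{-i}y(q)$ contribute
$O\big((i+1)^22^{-i}y(q)\big)$ to the inner sum. Thus the inner sum is $O(y(q))$, and
\eqref{eq:y} gives $\En(f)=O(u/\log u)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Let $\lambda:=n/m$. If $\lambda$ is bounded by an absolute constant, then $P=(x-1)^m$
works, as its height is at most $2^m$. So we may assume that $\lambda$ is sufficiently
large.

Suppose first that $m\le\lambda/\log\lambda$. Lemma~\ref{lem:det} with $L=1$ and $a_1=m$
gives a multiple $P$ of $(x-1)^m$ with
\[
  \log H(P)\le\frac{m^2(5+\log\lambda)}{2(n-m)}
  \le\frac{\lambda\,(5+\log\lambda)}{2(\lambda-1)\log\lambda}<\log2.
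\]
Since $H(P)$ is a positive integer, $\log H(P)=0$, and there is nothing more to prove.

Now suppose that $m>\lambda/\log\lambda$. Let $L:=\lfloor\lambda/(\log\lambda)^2\rfloor$,
so that
\[
  \log L=\Theta(\ell),\qquad\log(\lambda/L)=O(\log\ell)\qquad\text{and}\qquad
  L\le m/\log\lambda.
\]
Take $f$ from Lemma~\ref{lem:cutoff} and set $a_q:=\lfloor mf(q)/q\rfloor$ and
$g(q):=qa_q$ for $q\in[L]$. Then $a_1=m$ and $D=\sum_q\varphi(q)a_q\le mL\le n/2$. We
estimate the two terms in Lemma~\ref{lem:det}.

The rounding error $\delta:=mf-g$ satisfies $0\le\delta(q)<q$. By the first claim of
Lemma~\ref{lem:row},
\[
  \En(\delta)\le\sum_{r\le L}r^2\sum_{q<r}w(q,r)\le\sum_{r\le L}2\varphi(r)\log r
  \le2L^2\log L=O(m^2).
\]
Therefore $\En(g)\le2m^2\En(f)+2\En(\delta)=O(m^2\ell/\log\ell)$.

Next, $0\le g\le m$, and $g$ vanishes wherever $f$ does. The function
$z\mapsto z^2\log\frac{\e^5n}{Lz}$ is increasing on $[0,m]$ because $Lm\le n$. Hence
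\[
  \sum_{q\le L}\nu(q)g(q)^2\log\frac{\e^5n}{Lg(q)}
  \le m^2\log\frac{\e^5\lambda}L\sum_{q:\,f(q)>0}\nu(q)
  =O\big(m^2\sqrt\ell\,(\log\ell)^2\big),
\]
which is also $O(m^2\ell/\log\ell)$. Since $2(n+1-D)\ge n$, the polynomial given by
Lemma~\ref{lem:det} has all the required properties.
\end{proof}

\section{Multiplicities, degree sequences and other zeros}
\label{sec:other}

We begin by solving the inequalities of Theorem~\ref{thm:main} for $m$.

\begin{proof}[Proof of Corollary~\ref{cor:mult}]
Note that $h\le2n$, so $t\ge\log20>\e$.

(a) Let $\gamma\in(0,1/2)$ be a small absolute constant and put
$\mu:=\gamma\sqrt{nh(\log t)/t}$, which is at most $n$. As $m(n,H)\ge1$, we may assume
that $\mu\ge1$. Let $m:=\lfloor\mu\rfloor\ge\mu/2$. Then $n/m\le(2/\gamma)\sqrt{nt/h}$,
and so $\ell\le\kappa t$ with $\kappa:=1+\log(40/\gamma)$. The function $z/\log z$
increases for $z\ge\e$, whence $\ell/\log\ell\le\kappa t/\log t$. The polynomial from
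Theorem~\ref{thm:main}(a) thus satisfies $\log H(P)=O(\gamma^2\kappa h)$, and this is at
most $h/2$ if $\gamma$ is small enough. Then $H(P)\le\sqrt{2H}<H+1$, so $m(n,H)\ge m$.

(b) Let $P$ attain $m:=m(n,H)$. We have $\log\|P\|\le\log((n+1)H)=O_\varepsilon(h)$, so
Theorem~\ref{thm:main}(b) gives
\begin{equation}
  \label{eq:invert}
  m^2=O_\varepsilon\big(nh(\log\ell)^2/\ell\big).
\end{equation}
In particular, $m^2=O_\varepsilon(nh)$, and thus $\ell\ge t/2-O_\varepsilon(1)$. Since
also $\ell\ge\log20$, we have $\ell=\Omega_\varepsilon(t)$. Hence
$(\log\ell)^2/\ell=O_\varepsilon((\log t)^2/t)$, and \eqref{eq:invert} gives the claim.
\end{proof}

The reduction of Theorem~\ref{thm:deck} to moments of the degree sequence is the one used
in~\cite{GJST}. It rests on the double counting that expresses small subgraph counts
through larger ones, which also starts the argument of~\cite{NPS}.

\begin{proof}[Proof of Theorem~\ref{thm:deck}]
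For a graph $G$ and $j\ge0$, let $S_j(G):=\sum_{v}\binom{d_G(v)}j$. This is the number of
pairs that consist of a vertex and a set of $j$ of its neighbours. If $v(G)=n$ and $j<k$,
then each such pair lies in exactly $\binom{n-j-1}{k-j-1}$ vertex sets of size $k$. Thus
\[
  \binom{n-j-1}{k-j-1}S_j(G)=\sum_{F}S_j(F)\,N(F,G),
\]
where $F$ runs over the isomorphism classes of $k$-vertex graphs.

Suppose that $G$ and $G'$ have $n$ vertices and the same $k$-vertex counts, but different
degree sequences. Then
\[
  P(x):=\sum_{v\in V(G)}x^{d_G(v)}-\sum_{v\in V(G')}x^{d_{G'}(v)}
\]
is non-zero, and its degree and height are at most $n$. Moreover,
$P^{(j)}(1)/j!=S_j(G)-S_j(G')=0$ for all $j<k$. By Corollary~\ref{cor:mult}(b),
$k\le m(n,n)=O(\sqrt n\,\log\log n)$, which is a contradiction if $C$ is large.
\end{proof}

Finally, the lower bound holds at every non-zero point. Recall that the \emph{Mahler
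measure} $M(Q)$ of a polynomial $Q$ is the geometric mean of $|Q|$ on the unit circle. It
is multiplicative, it is at most $\|Q\|$, and it is at least the absolute value of the
leading coefficient.

\begin{theorem}
  \label{thm:other}
  The bound of Theorem~\ref{thm:main}(b) holds for every non-zero $P\in\Z[x]$ of degree at
  most $n$ that has a complex zero $\alpha\ne0$ of multiplicity at least $m$.
\end{theorem}
\begin{proof}
Let $Q\in\Z[x]$ be the primitive minimal polynomial of $\alpha$ and let $d:=\deg Q$. Then
$Q^m$ divides $P$ in $\Z[x]$, so $d\le n/m$.

Suppose first that $\alpha$ is not a root of unity. Then
$\log M(Q)=\Omega((\log3d)^{-3})$. This follows from Dobrowolski's
theorem~\cite{Dobrowolski} if $\alpha$ is an algebraic integer, and otherwise $M(Q)\ge2$.
Hence $\log\|P\|\ge m\log M(Q)=\Omega(m/\ell^3)$. This is enough, because
$m/n=20\,\e^{-\ell}=O(\ell^{-4})$.

Now let $\alpha$ be a root of unity of order $q$, so that $d=\varphi(q)$. Define
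$\tilde P\in\Z[x]$ by $\tilde P(x^q)=\prod_{\omega^q=1}P(\omega x)$. Then
$\deg\tilde P\le n$, $\|\tilde P\|\le\|P\|^q$, and $\tilde P$ vanishes at $1$ to order at
least $md$. Let $\ell':=\log(20n/(md))$. We have
$\ell'\le\ell=\ell'+\log d\le\ell'(1+\log q)$. Theorem~\ref{thm:main}(b), applied to
$\tilde P$, gives
\[
  \log\|P\|=\Omega\left(\frac{m^2d^2}{qn}\cdot\frac{\ell'}{(\log\ell')^2}\right)
  =\Omega\left(\frac{\varphi(q)^2}{q(1+\log q)}\cdot\frac{m^2}n\cdot
  \frac\ell{(\log\ell)^2}\right).
\]
As $\varphi(q)=\Omega(q^{2/3})$, the first factor in the last expression is bounded away
from zero.
\end{proof}

\section{Concluding remarks and open questions}
\label{sec:concluding}

The two bounds of Theorem~\ref{thm:main} differ by a factor of $\log\ell$, although the
energy estimates in Lemmas~\ref{lem:paths} and~\ref{lem:cutoff} match. The only arithmetic
information about the non-cyclotomic factor $R$ that enters Section~\ref{sec:lower} is that
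its resultant with each $\Phi_q$ is a non-zero integer. We expect that using more would
remove the gap, and conjecture that Corollary~\ref{cor:mult}(a) gives the true order of
$m(n,H)$ for $n\le H\le2^n$.

For small heights our upper bound is weaker, since Lemma~\ref{lem:step} involves the norm,
which may be a power of $n$ even when $H=1$. By monotonicity in $H$, we do get
$m(n,H)=O(\sqrt n\,\log\log n)$ for all $H\le n$. This improves \eqref{eq:known} as soon as
$\log H$ grows faster than $(\log\log n)^2$. Whether $m(n,1)=o(\sqrt n\,)$ remains open.

One may also ask whether prescribing zeros at torsion points improves Siegel's lemma for
polynomials in several variables that vanish to high order at $(1,\dots,1)$.

\begin{thebibliography}{99}

\bibitem{Primitive}
B.~Alexeev, K.~Barreto, Y.~Li, J.~D. Lichtman, L.~Price, J.~I. Shah, Q.~Tang and T.~Tao,
Primitive sets and von Mangoldt chains: Erd\H{o}s Problem \#1196 and beyond, preprint, 2026.

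\bibitem{AGGK}
X.~Allamigeon, S.~Gaubert, J.~Grand-Cl\'ement and R.~Katz, Sharper bounds on the thresholds
for sensitive and Blackwell optimality, arXiv:2610.10295.

\bibitem{Amoroso}
F.~Amoroso, Polynomials with prescribed vanishing at roots of unity,
\emph{Boll. Un. Mat. Ital. B (7)} 9 (1995), 1021--1042.

\bibitem{Apostol}
T.~M. Apostol, Resultants of cyclotomic polynomials,
\emph{Proc. Amer. Math. Soc.} 24 (1970), 457--462.

\bibitem{Atkinson}
F.~V. Atkinson, On a problem of Erd\H{o}s and Szekeres,
\emph{Canad. Math. Bull.} 4 (1961), 7--12.

\bibitem{BP}
A.~Bloch and G.~P\'olya, On the roots of certain algebraic equations,
\emph{Proc. London Math. Soc. (2)} 33 (1932), 102--114.

\bibitem{BV83}
E.~Bombieri and J.~D. Vaaler, On Siegel's lemma, \emph{Invent. Math.} 73 (1983), 11--32.

\bibitem{BV87}
E.~Bombieri and J.~D. Vaaler, Polynomials with low height and prescribed vanishing, in
\emph{Analytic Number Theory and Diophantine Problems}, Progr. Math. 70, Birkh\"auser, 1987,
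53--73.

\bibitem{BEK}
P.~Borwein, T.~Erd\'elyi and G.~K\'os, Littlewood-type problems on $[0,1]$,
\emph{Proc. London Math. Soc. (3)} 79 (1999), 22--46.

\bibitem{BM}
P.~Borwein and M.~J. Mossinghoff, Polynomials with height 1 and prescribed vanishing at 1,
\emph{Experiment. Math.} 9 (2000), 425--433.

\bibitem{Boyd}
D.~W. Boyd, On a problem of Byrnes concerning polynomials with restricted coefficients,
\emph{Math. Comp.} 66 (1997), 1697--1703.

\bibitem{DS}
P.~Diaconis and D.~Stroock, Geometric bounds for eigenvalues of Markov chains,
\emph{Ann. Appl. Probab.} 1 (1991), 36--61.

\bibitem{Dobrowolski}
E.~Dobrowolski, On a question of Lehmer and the number of irreducible factors of a polynomial,
\emph{Acta Arith.} 34 (1979), 391--401.

\bibitem{Erdelyi}
T.~Erd\'elyi, Extensions of the Bloch--P\'olya theorem on the number of real zeros of
polynomials (II), arXiv:2407.16120.

\bibitem{GJST}
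C.~Groenland, T.~Johnston, A.~Scott and J.~Tan, Reconstruction from smaller cards,
arXiv:2103.13359.

\bibitem{MV}
H.~L. Montgomery and R.~C. Vaughan, \emph{Multiplicative Number Theory I: Classical Theory},
Cambridge University Press, 2007.

\bibitem{NPS}
H.~Naves, O.~Pikhurko and A.~Scott, How unproportional must a graph be?,
\emph{European J. Combin.} 73 (2018), 138--152.

\bibitem{Schur}
I.~Schur, Untersuchungen \"uber algebraische Gleichungen,
\emph{Sitzungsber. Preuss. Akad. Wiss., Phys.-Math. Kl.} (1933), 403--428.

\bibitem{Washington}
L.~C. Washington, \emph{Introduction to Cyclotomic Fields}, 2nd ed., Springer, 1997.

\end{thebibliography}

\end{document}
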